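\documentclass{elsart}

\usepackage{amsmath,amssymb}

\begin{document}
\begin{frontmatter}

\title{Does $\mathcal{CP}$ violation make the entangled kaon pair Bell nonlocal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider entangled meson--antimeson pairs when flavor is measured actively and all earlier decays are recorded. We derive a necessary and sufficient condition for a local realistic model, covering every Bell inequality and any number of measurement times. For kaons identified by the particle content of their decays, such a model exists if $\mathcal{CP}$ is conserved, and an arbitrarily small $K_L\to\pi^+\pi^-$ amplitude excludes it. The freely evolving kaon singlet therefore violates a genuine Bell inequality, although by a very small amount.
\end{abstract}

\end{frontmatter}

\section{Introduction}

In their discussion \cite{BBGH} of the BELLE data on entangled $B$--mesons \cite{Go}, Bertlmann, Bramon, Garbarino and Hiesmayr set two conditions for a Bell test with unstable particles. The measurements must be chosen \emph{actively}, and the mesons that decay must be counted. Under these conditions they found numerically that the inequality of Clauser, Horne, Shimony and Holt (CHSH) \cite{CHSH} is violated only if $x=\Delta m/\Gamma$ is large enough. For kaons, the only mesons that can be measured actively, the bound is $x\approx 2$, whereas the measured value is $0.95$ (see also Refs.~\cite{GGW,BH}).

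That analysis concerns one inequality, neglects $\mathcal{CP}$ violation, and gives every decay the same answer, ``no''. In this Letter we keep both conditions and remove the three restrictions. There are two main results.
\begin{enumerate}
\item[(1)] For an arbitrary effective Hamiltonian, and with decay times and decay channels included among the outcomes, we determine exactly when the singlet admits a local realistic theory (LRT).
\item[(2)] For kaons the conclusion of Ref.~\cite{BBGH} is reversed. The CHSH inequality, with its usual bound $2$, is violated once one observer may ask ``Did you decay into $\pi^+\pi^-$?''. Both $\mathcal{CP}$ violation and the identification of the channel are needed: if either is removed, we construct an LRT for all measurement times.
\end{enumerate}

Earlier violations with kaons need some further ingredient. Refs.~\cite{Eberhard,BN,BG} insert regenerators. Ref.~\cite{Hiesmayr} starts from non--maximally entangled states, for which no source is known. Ref.~\cite{GisinGo} normalizes to the pairs that survive until the chosen times. Ref.~\cite{Hetal} replaces the bound $2$ by a bound computed from separable \emph{quantum} states. Ref.~\cite{PWMG} mainly optimizes over states; it also displays a violation for the singlet, which it compares with that of Ref.~\cite{GisinGo}. Our Proposition 2(i) shows that the unconditioned strangeness probabilities of the physical kaon singlet cannot violate any Bell inequality.

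The closest precedent is the link between $\mathcal{CP}$ violation and Wigner's inequality \cite{Wigner} found by Uchiyama \cite{Uchiyama} and developed in Ref.~\cite{BGH}; time--dependent versions appear in Ref.~\cite{NST}. These inequalities involve projections on $\mathcal{CP}$ eigenstates, for which no active measurement is available \cite{BEG}. We use only an absorber and a detector of decay products.

On the side of local models, it is well known that passive measurements can be reproduced by treating decay times and modes as hidden variables \cite{BEG,Santos}. The lack of a free choice remains the obstacle for collider tests today \cite{ACM}. Realistic descriptions of strangeness measurements on kaon pairs were studied in Ref.~\cite{DG}. The model given below also has a hidden decay time, and it reproduces active and passive outcomes together whenever this is possible at all.

\section{Conditions for a local description and their failure for kaons}

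\subsection{Active choices and decay records}

We use the Weisskopf--Wigner description. The flavor states are $|+\rangle=|M^0\rangle$ and $|-\rangle=|\bar M^0\rangle$, with projectors $\Pi_\pm$. The effective Hamiltonian $H$ has eigenvalues $\lambda_{S,L}=m_{S,L}-\frac{i}{2}\Gamma_{S,L}$. No discrete symmetry is assumed for now. We write
\begin{equation}
\Gamma=\frac{\Gamma_S+\Gamma_L}{2}>0,\quad b=\frac{\Gamma_S-\Gamma_L}{2},\quad \Delta m=m_L-m_S,\quad z=\Gamma+i\Delta m ,
\end{equation}
and $E(t)=e^{iH^\dagger t}Ee^{-iHt}$ for any operator $E$.

The detector sorts all decay products into finitely many classes $c$. Unitarity splits the decay matrix accordingly:
\begin{equation}
G\equiv i(H-H^\dagger)=\sum_c G_c ,\qquad G_c\ge0,\qquad \mathrm{tr}\,G=2\Gamma .
\end{equation}
For a set $C$ of classes we put $G_C=\sum_{c\in C}G_c$, and similarly for other quantities indexed by $c$.

Each observer chooses a proper time $t\ge0$ at which an ideal absorber measures the flavor. If the meson decays earlier, the time and class of the decay are recorded. An outcome is thus a pair $\omega=(O,\tau)$, with either $O=G_c$ and $0\le\tau<t$, or $O=\Pi_g$ and $\tau=t$. Let $\Omega_t$ be the set of outcomes, and let $\int d\omega$ denote summation over $O$ and integration over the decay time. An event $B\subset\Omega_t$ is represented by
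\begin{equation}
M_t(B)=\int_B O(\tau)\,d\omega ,\qquad M_t(\Omega_t)=1 .
\end{equation}
No pair is discarded.

For the singlet $|\psi^-\rangle=(|+-\rangle-|-+\rangle)/\sqrt2$, define the symmetric form
\begin{equation}
P[E,F]=\langle\psi^-|E\otimes F|\psi^-\rangle=\tfrac12\left(\mathrm{tr}E\;\mathrm{tr}F-\mathrm{tr}EF\right).
\end{equation}
An LRT is a representation, for all settings $s,t\ge0$ and all events $A,B$, of the form
\begin{equation}\label{LRT}
P[M_s(A),M_t(B)]=\int d\rho(\lambda)\;p_l(A|s,\lambda)\,p_r(B|t,\lambda).
\end{equation}
We call it \emph{time ordered} if, for each $\lambda$, any two settings $t<t'$ on one side give the same probabilities to decays before $t$ (compare Ref.~\cite{Gallego}). This means that an absorber does not influence decays that precede it.

The operator $e^{-iHs}\otimes e^{-iHs}$ multiplies the singlet by $\det e^{-iHs}$. Hence, for all real $s$ and $\tau$,
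\begin{equation}\label{shift}
P[E(s),F(\tau)]=e^{-2\Gamma s}\,P[E,F(\tau-s)] .
\end{equation}
We shall also need the operators
\begin{equation}
X_f=-\frac{d\Pi_f(s)}{ds}\Big|_{s=0},\qquad X_++X_-=G .
\end{equation}
Differentiating $P[\Pi_f(s),\Pi_f(s)]=0$ gives $P[X_f,\Pi_f]=0$.

Finally, let $R_f(\tau)=\langle f|O(\tau)|f\rangle$ be the \emph{tagged curve} of $O$. It is the decay rate or flavor probability of a single meson produced with flavor $f$. Since $P[\Pi_f,O(\tau)]=\frac12R_{-f}(\tau)$, Eq.~(\ref{shift}) gives
\begin{equation}\label{tag}
P[X_f,O(\tau)]=\frac12\Big(2\Gamma+\frac{d}{d\tau}\Big)R_{-f}(\tau).
\end{equation}

\subsection{Locality constraints}

Let Alice choose between the times $0$ and $h$, and Bob between $0$ and $t$. At time $0$ each asks ``Are you an $M^0$?''. At the later times they ask whether the outcome lies in a set $A$ or $B$, respectively. Every LRT obeys the Clauser--Horne inequality \cite{CH}
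\begin{equation}\label{W}
W\equiv p(A,B)-p(+,B)-p(A,+)-p(-,-)\le0 ,
\end{equation}
where $\pm$ are the outcomes at time $0$. Indeed, if $A$ and $B$ both occur, then either one of the two flavors at time $0$ is $+$, or both are $-$. In terms of the expectation values of the $\pm1$ answers, this is the CHSH inequality
\begin{equation}\label{S}
S\equiv E(h;t)-E(0;t)-E(h;0)-E(0;0)=2+4W\le2 .
\end{equation}

Take for $A$ the event ``$M^0$ at time $h$, or an earlier decay in one of the classes in $C$''. Then $M_h(A)=\Pi_++h(G_C-X_+)+\mathcal O(h^2)$. With $F=M_t(B)$ we find
\begin{equation}\label{Wlin}
W=h\left\{P[G_C,F-\Pi_+]-P[X_+,F]\right\}+\mathcal O(h^2).
\end{equation}
These first--order terms decide the whole problem.

\vspace{0.4cm}
\textbf{Proposition 1:} \textit{The following statements are equivalent.}
\begin{enumerate}
\item[(a)] \textit{The singlet admits an LRT for all measurement times and complete decay records.}
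\item[(b)] \textit{Inequality (\ref{S}) holds for all $h,t,A,B$.}
\item[(c)] \textit{For every $t$, every $F=M_t(B)$ and every set $C$ of classes,}
\begin{equation}\label{crit}
P[G_C,F-\Pi_+]\le P[X_+,F].
\end{equation}
\end{enumerate}
\textit{They imply that}
\begin{equation}\label{mono}
e^{(\Gamma_S+\Gamma_L)\tau}R_f(\tau)\quad\mbox{\textit{is non--decreasing for every tagged curve.}}
\end{equation}
\textit{If there is only one class, (\ref{mono}) is also sufficient, and the LRT can be chosen time ordered.}
\vspace{0.4cm}

\emph{Proof.} We have shown (a)$\Rightarrow$(b), and Eq.~(\ref{Wlin}) gives (b)$\Rightarrow$(c). We prove (c)$\Rightarrow$(a) in three steps.

\emph{Step 1: a joint distribution.} For $\omega=(O,\tau)$ put
\begin{equation}
\mu_c(\omega)=P[G_c,O(\tau)],\quad \nu_f(\omega)=P[X_f,O(\tau)],\quad n_{fc}=P[G_c,\Pi_{-f}].
\end{equation}
We have $\mu_c\ge0$ and $n_{fc}\ge 0$. From $X_++X_-=G$ and $P[X_f,\Pi_f]=0$ it follows that
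\begin{equation}\label{sums}
\sum_f\nu_f=\sum_c\mu_c,\qquad \int_{\Omega_t}\!\nu_f=\sum_c n_{fc},\qquad \int_{\Omega_t}\!\mu_c=\sum_f n_{fc},
\end{equation}
and that $\sum_{f,c}n_{fc}=\Gamma$. We claim that for each $t$ there are functions $q^t_{fc}\ge0$ on $\Omega_t$ with
\begin{equation}\label{coupling}
\sum_f q^t_{fc}=\mu_c,\qquad \sum_c q^t_{fc}=\nu_f,\qquad \int_{\Omega_t}q^t_{fc}=n_{fc}.
\end{equation}

Condition (\ref{crit}) can be written as
\begin{equation}\label{cut}
n_{+C}\le\int_B\nu_++\int_{\Omega_t\setminus B}\mu_C .
\end{equation}
For empty $C$ this says $\nu_+\ge0$. For $C$ containing all classes it says, by (\ref{sums}), that $\nu_-\ge0$. In view of Eq.~(\ref{tag}), these two statements together are exactly (\ref{mono}). For general $C$, the choice $B=\{\nu_+<\mu_C\}$ gives
\begin{equation}\label{cut2}
n_{+C}\le\int_{\Omega_t}\min(\nu_+,\mu_C),
\end{equation}
with equality when $C$ contains all classes.

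We now use the greedy construction of Edmonds \cite{Edmonds}. For an ordering $\pi=(c_1,\dots,c_N)$ of the classes let $C_k=\{c_1,\dots,c_k\}$, and define
\begin{equation}
q^\pi_{c_k}=\min(\nu_+,\mu_{C_k})-\min(\nu_+,\mu_{C_{k-1}}),\qquad v^\pi_c(t)=\int_{\Omega_t}q^\pi_c .
\end{equation}
Then $0\le q^\pi_c\le\mu_c$ and $\sum_cq^\pi_c=\nu_+$. Given real numbers $\alpha_c$, choose $\pi$ so that they decrease. Summation by parts and (\ref{cut2}) give $\sum_c\alpha_cn_{+c}\le\sum_c\alpha_cv^\pi_c$. So no hyperplane separates the vector $(n_{+c})$ from the vectors $v^\pi$, and
\[
n_{+c}=\sum_\pi w_\pi(t)\,v^\pi_c(t)
\]
for some probability vector $w(t)$. The functions $q^t_{+c}=\sum_\pi w_\pi(t)\, q^\pi_c$ and $q^t_{-c}=\mu_c-q^t_{+c}$ satisfy (\ref{coupling}).

We take for $w(t)$ the solution of least Euclidean norm. It is measurable in $t$, because it is the limit as $k\to\infty$ of the minimizers of $k|\sum_\pi w_\pi v^\pi(t)-n_+|^2+|w|^2$ over probability vectors, and these are continuous in $t$.

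\emph{Step 2: the model.} The hidden variable names one of the two mesons as the ``first''. It gives this meson a decay time $T>0$, a flavor $f$ and a decay class $c$. For either choice of the first meson, the density of $(T,f,c)$ is $e^{-2\Gamma T}n_{fc}$, so the total probability is one. A meson whose absorber is set at time $t$ responds as follows.
\begin{itemize}
\item If $t\le T$, the first meson shows flavor $f$, and the other meson shows flavor $-f$.
\item If $t>T$, the first meson decays at time $T$ in class $c$. The other meson draws an outcome from $q^{t-T}_{fc}/n_{fc}$ and adds $T$ to its time.
\end{itemize}
Each response depends only on the hidden variable and the local setting.

\emph{Step 3: the probabilities.} By symmetry we may assume that Alice's setting $s$ and Bob's setting $t$ satisfy $s\le t$.

A decay is recorded before $s$ exactly when $T<s$. In that case the density for a first decay $(G_c,T)$ on a given side and a later outcome $(O,\tau)$ on the other side is
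\[
e^{-2\Gamma T}\sum_fq_{fc}(O,\tau-T)=e^{-2\Gamma T}P[G_c,O(\tau-T)]=P[G_c(T),O(\tau)].
\]
This is the quantum prediction.

If $T\ge s$, Alice finds some flavor $f$, and Bob finds some $(O,\tau)$ with $\tau\ge s$. The cases in which Alice's meson is first and $s\le T<\tau$ contribute
\begin{align}
\int_s^\tau e^{-2\Gamma T}\nu_f(O,\tau-T)\,dT&=\int_s^\tau P[X_f(T),O(\tau)]\,dT\nonumber\\
&=P[\Pi_f(s),O(\tau)]-P[\Pi_f(\tau),O(\tau)].\label{tele}
\end{align}
There is exactly one further contribution.
\begin{itemize}
\item For $O=G_c$, Bob's meson can be first, with $T=\tau$ and flavor $-f$. This has density $e^{-2\Gamma\tau}n_{-f,c}$.
\item For $O=\Pi_g$, we can have $T\ge t=\tau$. This has probability $\frac12e^{-2\Gamma t}$ if $g=-f$, and zero otherwise.
\end{itemize}
In both cases the contribution equals $P[\Pi_f(\tau),O(\tau)]$. Adding it to (\ref{tele}) leaves the quantum prediction $P[\Pi_f(s),O(\tau)]$, which proves (a).

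The model is time ordered whenever the function $q^t_{fc}(\omega)$ does not depend on $t$. With a single class and $\nu_\pm\ge0$, the choice $q^t_f=\nu_f$ satisfies (\ref{coupling}) and has this property. $\Box$

\vspace{0.3cm}
Thus \emph{a pair is nonlocal as soon as one tagged curve falls, at some time, faster than $e^{-(\Gamma_S+\Gamma_L)\tau}$}.

We note in passing that the numerical bound $x<2.6$ given in Ref.~\cite{BBGH} for equal widths is not exact. Its own unitary expectation values yield $\partial S/\partial h=e^{-\Gamma t}[\Gamma(\cos\Delta m t-1)-\Delta m\sin\Delta m t]$ at $h=0$, which is positive just before $\Delta m\,t=2\pi$. For kaons, as we show next, flavor oscillations never produce a violation.

\subsection{The role of $\mathcal{CP}$ violation}

We now assume $\mathcal{CPT}$ invariance, so that
\begin{equation}
|K_{S,L}\rangle=p|+\rangle\pm q|-\rangle,\qquad |p|^2+|q|^2=1,\qquad \delta\equiv\langle K_S|K_L\rangle=|p|^2-|q|^2 .
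\end{equation}
The flavor states are then $(|K_S\rangle+|K_L\rangle)/2p$ and $(|K_S\rangle-|K_L\rangle)/2q$. For a single final state, such as $\pi^+\pi^-$, let $\eta=|\eta|e^{i\phi}$ be the ratio of the $K_L$ to the $K_S$ decay amplitude.

We call a class \emph{self--conjugate} if $\mathcal{CP}$ maps it to itself, and \emph{flavor specific} if $G_c=w_c\Pi_{f_c}$ for some flavor $f_c$. A detector that identifies only the particle content sees classes of these two kinds: the nonleptonic modes and, by the $\Delta S=\Delta Q$ rule, the semileptonic modes.

\vspace{0.4cm}
\textbf{Proposition 2:} \textit{Let $0<\Gamma_L/\Gamma_S\le1/500$ and $0.45\le\Delta m/\Gamma_S\le0.49$.}
\begin{enumerate}
\item[(i)] \textit{If decay times are recorded but channels are not, an LRT exists if and only if}
\begin{equation}\label{delta}
|\delta|\le\frac{\Gamma_S\Gamma_L}{\Gamma^2+\Delta m^2}.
\end{equation}
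\item[(ii)] \textit{If $\mathcal{CP}$ is conserved, and the classes are self--conjugate or form conjugate flavor--specific pairs, an LRT exists.}
\item[(iii)] \textit{If one class is a single final state with $0<|\eta|\le1/33$, the CHSH inequality (\ref{S}) is violated, whatever the phase of $\eta$.}
\end{enumerate}
\textit{The LRTs in (i) and (ii) can be chosen time ordered.}
\vspace{0.4cm}

\emph{Proof.} We set $\Gamma_S=1$. The assumptions give $\Delta m\le b\le\frac12$. Hence $|\Delta m\sin\Delta m\tau|\le b^2\tau\le b\sinh b\tau$, and for every $a\ge0$ the functions
\begin{equation}
N_a(\tau)=a\cos\Delta m\tau-\Delta m\sin\Delta m\tau,\qquad D_a(\tau)=a\cosh b\tau+b\sinh b\tau
\end{equation}
satisfy $|N_a|\le D_a$ for $\tau\ge0$.

(i) We have to check (\ref{mono}). The tagged flavor probabilities are constant multiples of $e^{-\Gamma\tau}(\cosh b\tau\pm\cos\Delta m\tau)$. Applying $2\Gamma+d/d\tau$ gives $e^{-\Gamma\tau}(D_\Gamma\pm N_\Gamma)$, which is non--negative.

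The tagged total decay rates are minus the derivatives of the survival probabilities. The latter are proportional to $e^{-\Gamma_S\tau}+e^{-\Gamma_L\tau}\pm2\delta\,\mathrm{Re}\,e^{-z\tau}$. Since $2\Gamma-z=z^*$, applying $2\Gamma+d/d\tau$ to the rates gives a positive multiple of
\begin{equation}
e^{-\Gamma\tau}\left(\Gamma_S\Gamma_L\cosh b\tau\pm\delta\,|z|^2\cos\Delta m\tau\right).
\end{equation}
This is non--negative for both signs and all $\tau\ge0$ exactly when (\ref{delta}) holds.

(ii) We solve (\ref{coupling}) explicitly. The flavor--specific classes add up to $w\Pi_++w\Pi_-$ for some $w\ge0$. The self--conjugate classes add up to $G_0=G-w$, and each of their matrices commutes with $\mathcal{CP}$. Put $a=\Gamma-w$. Positivity of $G_0$ gives $a\ge b>0$.

From $P[\Pi_f,\Pi_g(\tau)]=\frac14e^{-\Gamma\tau}(\cosh b\tau-fg\cos\Delta m\tau)$ and Eq.~(\ref{tag}),
\[
P[X_f-w\Pi_f,\Pi_g(\tau)]=\tfrac14e^{-\Gamma\tau}(D_a-fgN_a).
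\]
Summing over $f$ gives $P[G_0,\Pi_g(\tau)]=\frac12e^{-\Gamma\tau}D_a$. If instead $O$ is self--conjugate, $P[X_f-w\Pi_f,O(\tau)]$ does not depend on $f$.

Let $g(\omega)=\pm1$ be the flavor shown by an active or flavor--specific outcome, and let $g(\omega)=0$ for a self--conjugate outcome. Both cases are then summarized by
\begin{equation}\label{res}
\nu_f(\omega)-wP[\Pi_f,O(\tau)]=r_f(\omega)\,P[G_0,O(\tau)],\qquad r_f=\frac12\Big(1-fg(\omega)\frac{N_a(\tau)}{D_a(\tau)}\Big).
\end{equation}
Here $r_f\ge0$ and $r_++r_-=1$. Define
\begin{equation}
q_{fc}=\begin{cases} r_f\,\mu_c & \mbox{if $c$ is self--conjugate,}\\
\mu_c & \mbox{if $c$ is flavor specific and $f=f_c$,}\\
0 & \mbox{otherwise.}\end{cases}
\end{equation}
The first relation in (\ref{coupling}) is immediate, and the second is Eq.~(\ref{res}). For a flavor--specific class, the third follows from $n_{-f_c,c}=0$ and (\ref{sums}). For a self--conjugate class, $\mu_c$ takes equal values on conjugate outcomes, so the term containing $g(\omega)$ integrates to zero. What remains is $\frac12P[G_c,1]=n_{fc}$. Since $q_{fc}$ does not depend on $t$, Steps 2 and 3 give a time--ordered LRT.

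(iii) The tagged rates into the given final state are
\begin{equation}\label{rates}
R_\pm(\tau)=\mathcal N_\pm\left\{e^{-\tau}+|\eta|^2e^{-\Gamma_L\tau}\pm2|\eta|\,\mathrm{Re}\big(e^{i\phi}e^{-z\tau}\big)\right\}
\end{equation}
with $\mathcal N_\pm>0$. With $u=|\eta|e^{b\tau}$ and $\theta=\arg z$, we obtain
\begin{equation}\label{key}
\Big(2\Gamma+\frac{d}{d\tau}\Big)R_\pm=\mathcal N_\pm|\eta|e^{-\Gamma\tau}\Big\{\frac{\Gamma_L}{u}+u\pm2|z|\cos(\Delta m\tau+\theta-\phi)\Big\}.
\end{equation}
Because $0<|\eta|\le1/33$, the variable $u$ runs through the whole interval $[1/33,1]$ at times $\tau\ge0$. This takes a time $(\ln33)/b>6.99$, which exceeds $\pi/\Delta m$. So the cosine equals $+1$ or $-1$ at some point of the interval. There $\Gamma_L/u+u<1.07$, while $2|z|>1.34$. One of the two expressions (\ref{key}) is therefore negative, and (\ref{mono}) fails. By Proposition 1, inequality (\ref{S}) is violated. $\Box$

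\vspace{0.3cm}
The experimental values \cite{PDG} are the following, with $\delta$ taken from the $K_L$ charge asymmetry:
\begin{center}
\begin{tabular}{|c|c|}
\hline
quantity & value\\
\hline
$\Gamma_L/\Gamma_S$ & $1.750\times10^{-3}$\\
$\Delta m/\Gamma_S$ & $0.4739$\\
$\delta$ & $(3.32\pm0.06)\times10^{-3}$\\
$|\eta_{+-}|$ & $2.232\times10^{-3}$\\
$\phi_{+-}$ & $43.51^\circ$\\
$\mathcal B(K_S\to\pi^+\pi^-)$ & $0.692$\\
\hline
\end{tabular}
\end{center}
The right--hand side of (\ref{delta}) equals $3.68\times10^{-3}$. Real kaons are therefore local, with a margin of about $10\%$, as long as the channel is ignored. This covers all the probabilities used in Ref.~\cite{Hetal}. By (iii), they are nonlocal once $\pi^+\pi^-$ is identified.

\subsection{Size of the violation}

We keep $\Gamma_S=1$ and use the central values in the table, for which $|z|=0.6895$ and $\theta=43.42^\circ$. Let $p_s$ be the probability that Alice finds a $K^0$ at time $s$ and that Bob's kaon decays into $\pi^+\pi^-$ between $t_1$ and $t_2$. By Eq.~(\ref{shift}),
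\[
p_s=\tfrac12e^{-2\Gamma s}\int_{t_1}^{t_2}R_-(\tau-s)\,d\tau .
\]
The constant in Eq.~(\ref{rates}) is $\mathcal N_-=\mathcal B/[2(1-\delta)]=0.347$, and we obtain
\begin{align}
\frac{2(p_s-p_0)}{\mathcal N_-}={}&2|\eta|\,\mathrm{Re}\Big[\frac{e^{i\phi}}{z}\big(1-e^{-z^*s}\big)\big(e^{-zt_1}-e^{-zt_2}\big)\Big]\nonumber\\
&-(1-e^{-\Gamma_Ls})(e^{-t_1}-e^{-t_2})-|\eta|^2(1-e^{-s})\int_{t_1}^{t_2}\!e^{-\Gamma_L\tau}d\tau .\label{ps}
\end{align}
The probability of two $K^0$'s at times $h$ and $0$ is only of second order in $h$:
\begin{equation}\label{flip}
P[\Pi_+(h),\Pi_+]=\frac18\Big|\frac pq\Big|^2\big|e^{-i\lambda_Sh}-e^{-i\lambda_Lh}\big|^2\le\frac{1+\delta}{1-\delta}\,\frac{\Delta m^2+b^2}{8}\,h^2\le\frac{0.1193}{2}\,h^2 .
\end{equation}

\emph{Two settings.} Alice asks ``Are you a $K^0$?'' at time $0$ or at time $h$. Bob either asks the same at time $0$, or asks ``Did you decay into $\pi^+\pi^-$ before $3\tau_S$?''. Then $W=p_h-p_0-P[\Pi_+(h),\Pi_+]$, with $t_1=0$ and $t_2=3$.

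In Eq.~(\ref{ps}) we use $|1-e^{-z^*h}-z^*h|\le\frac12|z|^2h^2$ and
\[
\mathrm{Re}\big[e^{i(\phi-2\theta)}(1-e^{-3z})\big]=0.854 .
\]
The first term is then at least $3.8\times10^{-3}h-2\times10^{-3}h^2$. The other two subtract at most $(\Gamma_L+3|\eta|^2)h<1.8\times10^{-3}h$. Together with (\ref{flip}) this gives $2W\ge6.9\times10^{-4}h-0.12\,h^2$. For $h=0.003\,\tau_S$,
\begin{equation}\label{value}
S>2+1.9\times10^{-6}.
\end{equation}
The gain exceeds the loss at order $h$ by a factor of two, so the experimental errors of the parameters cannot change the sign.

\emph{Delayed choice.} Measuring at the moment of production is not essential. Fix $t_0>0$ and let both observers choose only among times later than or equal to $t_0$. In a time--ordered LRT, the probability of surviving until $t_0$, given $\lambda$, is the same for all these settings. Selecting the pairs alive at $t_0$ therefore only reweights $\rho(\lambda)$, and the selected ensemble still has the form (\ref{LRT}). This is the preselection argument of Refs.~\cite{Popescu,BG}. It differs from the normalization of Refs.~\cite{Go,GisinGo}, which depends on the settings.

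By Eq.~(\ref{shift}), the selected pairs are again in the singlet state. So (\ref{value}) holds with all times shifted by $t_0$. For kaons flying apart with speed $\beta$, the two intervals $[t_0,t_0+3]$ are space--like separated if $\beta(2t_0+3)>3$. At a $\phi$--factory, where $\beta\approx0.22$, the choice $t_0=6\tau_S$ suffices.

\emph{Many settings.} The effect is larger if we chain the inequality in the manner of Ref.~\cite{BC}. Let $s_k=k/n$ for $k=0,\dots,n$. Let $B$ be a decay into $\pi^+\pi^-$ between $t_1=1$ and $t_2=4$, observed with Bob's absorber at $t_2$. Every time--ordered LRT satisfies
\begin{equation}\label{chain}
p_1-p_0-\sum_{k=0}^{n-1}\left\{p(+,s_{k+1};+,s_k)+p(-,s_k;-,s_k)\right\}\le0 .
\end{equation}

To prove this, fix $\lambda$. Time ordering allows us to draw one decay record for each kaon, together with a flavor for each setting at which it is still alive. Suppose that $B$ occurs and that Alice's flavor is $+$ at time $1$ but not at time $0$. Both kaons are then alive at all the times $s_k$, and Alice's flavor changes from $-$ at some $s_k$ to $+$ at $s_{k+1}$. Whichever flavor Bob has at $s_k$, one of the two events in the sum occurs. Averaging over $\lambda$ gives (\ref{chain}).

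In quantum mechanics the sum is at most $0.06/n$, by (\ref{shift}) and (\ref{flip}). The three terms in Eq.~(\ref{ps}) are $1.47\times10^{-3}$, $-0.61\times10^{-3}$ and $-0.01\times10^{-3}$, so $p_1-p_0>1.4\times10^{-4}$. The left--hand side of (\ref{chain}) never exceeds $1$ for any probabilities. Letting $n\to\infty$, we conclude that any decomposition of the statistics into a time--ordered local part and a remainder, in the sense of Ref.~\cite{EPR2}, gives the remainder a weight of at least $1.4\times10^{-4}$.

\vspace{0.3cm}
\textbf{R\'esum\'e:} With active flavor measurements and complete decay records, the singlet is local exactly when (\ref{crit}) holds. Strangeness oscillations are too slow to violate this condition. The $\mathcal{CP}$--violating interference in $\pi^+\pi^-$ decays does violate it, because it makes a tagged rate fall faster than $e^{-(\Gamma_S+\Gamma_L)\tau}$. Both requirements of Ref.~\cite{BBGH} are met, and no regenerator or special initial state is needed.

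\section{Outlook}

The violation found here is a statement of principle. Like Ref.~\cite{BBGH}, we assume ideal and instantaneous flavor measurements. Real absorbers are far too inefficient to resolve (\ref{value}), and we do not propose an experiment. We have also not shown that the settings above are optimal.

Proposition 1 applies equally to the other neutral mesons, where it reduces the question of locality to the mixing parameters and decay amplitudes. Channels of $D^0$ mesons with a small amplitude for one flavor would be natural candidates for violating (\ref{mono}). Two questions remain open: the exact criterion for time--ordered models with arbitrary decay classes, and its extension to inefficient absorbers.

\end{document}
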